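\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\Uq}{\mathcal{U}_q(\hat{\mathfrak{g}})}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\demo}{\noindent {\it Proof:}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Mutations, $T$-systems and finite length]{Quiver mutations, $T$-systems and the finite length property for quantum affinizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hernandez defined a fusion product for integrable modules over the quantum
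affinization of any symmetrizable Kac-Moody algebra. For tamely laced Cartan
matrices he proved that it preserves finite length and that the
Kirillov-Reshetikhin modules solve a $T$-system. We prove both statements as soon
as, on each edge of the Dynkin diagram, one of the two Cartan integers divides the
other. This covers all symmetric and all affine matrices. On multiple edges the
$T$-system takes a new form, governed by the Clebsch-Gordan rule. The divisibility
condition is necessary, with the possible exception of finitely many pairs of
Cartan integers: in all other cases we construct two simple modules whose fusion
has infinite length. The main tool is a mutation formula, valid for every quiver,
for the ranks of a local Shapovalov form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $q$ is a non-zero complex number of infinite multiplicative order.

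Drinfeld's loop presentation of quantum affine algebras \cite{Dr} makes sense for
any symmetrizable Kac-Moody algebra $\Glie$ \cite{Ji, H05}. It defines the quantum
affinization $\Uq$, which is a quantum toroidal algebra when $\Glie$ is affine. The
integrable $\Uq$-modules in the category $\mathcal{O}$ form a category $\Mod(\Uq)$
which is not semi-simple. Starting from a deformation of the Drinfeld coproduct,
Hernandez \cite{H07} constructed a tensor category $\Mod$ and a fusion product $*_f$
of $l$-highest weight modules. Tensor products have since been constructed by Laurie
\cite{La} for quantum toroidal algebras and by Negu\c{t} \cite{Ne2} in general.

Outside finite type the simple modules are usually infinite dimensional, so it is
not clear that a product of two of them has finite length. This finite length
property, and a $T$-system for Kirillov-Reshetikhin modules extending those of
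\cite{Na, H06}, are two of the main theorems of \cite{H07}. Both are proved there
under the hypothesis
\begin{equation}\label{tame}
C_{i,j}<-1\ \Longrightarrow\ r_i=-C_{j,i}=1,
\end{equation}
where $C$ is the Cartan matrix and the $r_i$ are its symmetrizing integers. Such
matrices are called tamely laced. The hypothesis excludes every symmetric matrix
with a multiple edge, beginning with $A_1^{(1)}$, and the types $A_{2l}^{(2)}$,
$l\geq 2$. As far as we know, no larger class has been treated. The later work on
these $T$-systems and their cluster algebras \cite{KNS, Nk} assumes (\ref{tame}),
and the finite length theorems of Hernandez-Zhang for shifted algebras
\cite{HZ1, HZ2} concern $\Glie$ of finite type.

In this paper we replace (\ref{tame}) by the condition
\begin{equation}\label{div}
\text{if $C_{i,j}<0$, then one of $C_{i,j}$, $C_{j,i}$ divides the other.}
\end{equation}
It holds for all tamely laced, all symmetric and all affine matrices. Under
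(\ref{div}) we prove that finite length is preserved by fusion (theorem
\ref{finite} and corollary \ref{cormod}), and we establish a $T$-system together
with the corresponding exact sequence (theorem \ref{tsys}). For symmetric $C$, with
all $r_i=1$ and with $W^{(i)}_k(\xi)$ the Kirillov-Reshetikhin module of length $k$
centered at $\xi$, it reads
\begin{multline}\label{symm}
[W^{(i)}_k(\xi q^{-1})][W^{(i)}_k(\xi q)]=[W^{(i)}_{k+1}(\xi)][W^{(i)}_{k-1}(\xi)]\\
+\prod_{j\neq i}\ \prod_{0\leq s<\min(k,|C_{i,j}|)}[W^{(j)}_{k+|C_{i,j}|-1-2s}(\xi)],
\end{multline}
up to a one-dimensional factor in the last term. The lengths in the product are the
dimensions of the components of the $sl_2$-module $\CC^k\otimes\CC^{|C_{i,j}|}$.

One would expect the finite length property to need no hypothesis at all. We show
that this is false. It fails as soon as one edge violates (\ref{div}) and satisfies
$\max(|C_{i,j}|,|C_{j,i}|)\geq 300$ (theorem \ref{infinite}). So (\ref{div}) is the
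exact condition, except possibly for finitely many pairs $(C_{i,j},C_{j,i})$. We do
not decide these remaining pairs.

The proofs of \cite{H07} count dominant monomials, and this method is no longer
available: even a fundamental representation can have several of them (section
\ref{examples}). We start instead from Negu\c{t}'s description of simple modules by
iterated residues \cite{Ne1, Ne3}. After localization it expresses multiplicities in
$q$-characters as ranks of bilinear forms which depend only on a quiver, the one used
by Hernandez-Leclerc \cite{HL} in finite type. These ranks can be defined for any
quiver, and our key result is an exact formula for their behavior under mutation
(theorem \ref{mutation}). The formula has the shape of the rule for $F$-polynomials
in cluster algebras \cite{DWZ}. Its proof is linear algebra, suggested by the duality
of Grassmannians behind Seiberg duality \cite{BPZ} (see \cite{GLY} for an example
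with quiver Yangians). Under (\ref{div}) we then mutate in the order given by a
slope, as in the wall-crossing formulas of \cite{KS, Ng}, until the form becomes
trivial.

The paper is organized as follows. Section \ref{background} fixes notation and
recalls results of \cite{H05, H07}. In section \ref{forms} we define the forms,
relate them to $q$-characters and prove the mutation formula. Section \ref{tsection}
is devoted to the $T$-system, and section \ref{flsection} to the finite length
property. In section \ref{counter} we construct fusion modules of infinite length,
and in section \ref{complements} we list what is left open.

\section{Background}\label{background}

In this section we set up notation, following \cite[Section 2]{H07}, and state the
results on fusion that we use. We write $[n]_+=\max(n,0)$.

\subsection{Cartan matrix}
Let $C=(C_{i,j})_{i,j\in I}$ be a generalized Cartan matrix, and let $r_i$ be
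positive integers such that $B_{i,j}=r_iC_{i,j}$ is symmetric. Put $q_i=q^{r_i}$. The
simple roots, simple coroots and fundamental weights are $\alpha_i$,
$\alpha_i^\vee$, $\Lambda_i$. For an edge $\{i,j\}$, that is for $C_{i,j}<0$, put
$$r_{i,j}=\mathrm{lcm}(r_i,r_j),\qquad
\gamma_{i,j}=-B_{i,j}/r_{i,j}=\gcd(|C_{i,j}|,|C_{j,i}|).$$
Condition (\ref{div}) says that on each edge one of $r_i$, $r_j$ divides the other.

\subsection{Quantum affinizations}
The algebra $\Uq$ is generated by Cartan elements $k_h$ and by the coefficients of
currents $x_i^\pm(z)=\sum_r x_{i,r}^\pm z^r$ and
$\phi_i^\pm(z)=\sum_{r\geq0}\phi^\pm_{i,\pm r}z^{\pm r}$. We use the presentation of
\cite{H07}, also for multiple edges. The relations needed explicitly are
\begin{gather}
[x_{i,r}^+,x_{j,s}^-]=\delta_{i,j}\frac{\phi^+_{i,r+s}-\phi^-_{i,r+s}}{q_i-q_i^{-1}},
\label{relef}\\
\phi_i^\pm(\zeta^{-1})x_j^-(\xi^{-1})=g_{i,j}(\zeta,\xi)\,x_j^-(\xi^{-1})\phi_i^\pm(\zeta^{-1}),
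\qquad g_{i,j}(\zeta,\xi)=\frac{q^{-B_{i,j}}\zeta-\xi}{\zeta-q^{-B_{i,j}}\xi},
\label{relphi}
\end{gather}
where $g_{i,j}$ is expanded at $\zeta=\infty$ for $\phi^+$ and at $\zeta=0$ for
$\phi^-$. For some matrices the Serre relations are omitted in \cite{H07}. This does
not change the simple modules, and it is unnecessary by Damiani's theorem \cite{Da}.
What follows is valid in both conventions. The subalgebra attached to a node $i$ is
$\hat{\mathcal U}_i\simeq\mathcal{U}_{q_i}(\hat{sl}_2)$.

\subsection{$q$-characters and fusion}
A monomial is a finite product $m=[\nu]\prod Y_{i,\xi}^{u_{i,\xi}}$, with
$i\in I$, $\xi\in\CC^*$, $u_{i,\xi}\in\ZZ$, and with $\nu$ a weight vanishing on all
$\alpha_i^\vee$. It stands for the $l$-weight of weight
$\nu+\sum u_{i,\xi}\Lambda_i$ on which $\phi_i^\pm(\zeta^{-1})$ has the eigenvalue
$$\psi_i^m(\zeta)=\prod_\xi\Big(q_i\frac{\zeta-\xi q_i^{-1}}{\zeta-\xi q_i}\Big)^{u_{i,\xi}}.$$
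It is dominant if all $u_{i,\xi}\geq0$. We denote by $A_{i,\xi}^{-1}$ the monomial of
weight $-\alpha_i$ whose $j$-th function is $g_{j,i}(\zeta,\xi)$. The $q$-character
$\chi_q(V)$ is the generating series of the dimensions of the generalized
$l$-weight spaces of $V$ \cite{FR, H05}.

\begin{thm}[\cite{H05}, {\cite[Sections 2.4, 4.3, 6.1]{H07}}]\label{known}
(1) The simple objects of $\Mod(\Uq)$ are the simple $l$-highest weight modules
$L(m)$ with $m$ dominant.

(2) If $V_1,\dots,V_n\in\Mod(\Uq)$ are $l$-highest weight modules, then
$V_1*_f\cdots*_fV_n$ is an $l$-highest weight module in $\Mod(\Uq)$, with
$q$-character $\chi_q(V_1)\cdots\chi_q(V_n)$.
\end{thm}

By induction on weights, $\chi_q(V)$ is uniquely a sum, possibly infinite, of
$q$-characters of simple modules. We write $\len(\chi_q(V))$ for the number of terms.
It is finite exactly when $V$ has finite length.

\subsection{The quiver $\Gamma$}
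Let $\Gamma$ be the quiver with vertex set $I\times\CC^*$ and with an arrow
$(i,\xi)\to(j,q^{-B_{i,j}}\xi)$ for all $i,j,\xi$. We call $i$ the color of
$(i,\xi)$. For any quiver, let $b_{p,p'}$ be the number of arrows $p\to p'$ minus the
number of arrows $p'\to p$, and put $\langle v,v'\rangle=\sum b_{p,p'}v_pv'_{p'}$.

For a monomial $m$ and $p=(i,\xi)$, let $a(m)_p\in\ZZ$ be the order of the pole of
$\psi_i^m$ at $\xi$. We view $a(m)$ as a linear form $v\mapsto a(m)\cdot v$. With
$A^{-v}=\prod_pA_p^{-v_p}$, the formula for $g_{i,j}$ gives
\begin{equation}\label{order}a(mA^{-v})=a(m)+\langle v,\cdot\,\rangle.\end{equation}

Fix representatives $\xi_0$ of $\CC^*/q^\ZZ$. The position of $\xi_0q^n$, and of
$(i,\xi_0q^n)$, is $n$. A \emph{column} is a set $\{i\}\times\xi q_i^{2\ZZ}$. It is a
linear quiver whose arrows lower the position by $2r_i$. A \emph{string} $\sigma$ is
a finite non-empty interval of a column, identified with its indicator function. Its
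\emph{center} $z(\sigma)\in\ZZ$ is the mean of its positions.

For $k\geq0$ the Kirillov-Reshetikhin module $W_k^{(i)}(\xi)$ is $L(m_k^{(i)}(\xi))$,
where
$$m_k^{(i)}(\xi)=Y_{i,\xi q_i^{1-k}}Y_{i,\xi q_i^{3-k}}\cdots Y_{i,\xi q_i^{k-1}}.$$
For $k\geq1$ this monomial has a single pole $(i,\xi q_i^{k})$ and a single zero
$(i,\xi q_i^{-k})$. Its center is the position of $\xi$.

\section{Local Shapovalov forms and mutations}\label{forms}

In this section $C$ is arbitrary. We attach series $F_a$ to any quiver, show that for
$\Gamma$ they are the normalized $q$-characters of simple modules (proposition
\ref{local}), and prove the mutation formula (theorem \ref{mutation}).

\subsection{The series $F_a$}
Consider a quiver without loops, an integer function $a$ on its vertices, and a
finitely supported function $v$ from its vertices to $\NN$. Take a set $\mathcal Y$
of variables, $v_p$ of which have type $p$. Let $\Sym$ be the group of
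type-preserving permutations of $\mathcal{Y}$. Subscripts $y$ on $a$ and $b$ refer to
the type of $y$.

An \emph{arc} from $y$ to $y'$ is an arrow from the type of $y$ to the type of $y'$.
It carries the linear form $y'-y$. Let $\Pi$ be the product of these forms over all
arcs, and put $\mu=\Pi^{-1}\prod_y y^{-a_y}$. For a total order $w$ on $\mathcal Y$,
let $\Pi_w$ be the product over the arcs from $y$ to $y'$ with $y'<_wy$.

Let $\Res_w$ be the coefficient of $\prod_yy^{-1}$ in the expansion of a rational
function in the domain where $|y|\ll|y'|$ for $y<_wy'$. If the denominator is a
product of variables and of differences of variables, this is an integral over a
torus whose radii increase along $w$.

\begin{defi}\label{defd}
We denote by $d_a(v)$ the rank of the bilinear form on the external direct sum
$\bigoplus_w\Pi_w\CC[\mathcal Y]$ given by
$$(f,f')=\sum_{\pi\in\Sym}\sgn(\pi)\,\Res_w\big(\mu\, f\,\pi(f')\big),
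\qquad f\in\Pi_w\CC[\mathcal Y],\ f'\in\Pi_{w'}\CC[\mathcal Y].$$
We put $F_a=\sum_vd_a(v)t^v$, where the $t_p$ are formal variables.
\end{defi}

The form is homogeneous, so its rank is finite. We will use three further properties.

(F1) The number $d_a(v)$ depends only on the restrictions of $a$ and $b$ to the
support of $v$. Indeed, adding a $2$-cycle multiplies each $\Pi_w$ by $\pm D$ and
$\Pi$ by $\pm D^2$, for an $\Sym$-invariant polynomial $D$.

(F2) If $a\leq0$ then $F_a=1$, since the integrand has no pole at the origin in the
smallest variable.

(F3) Multiplication by an $\Sym$-invariant polynomial is self-adjoint, so it acts on
the quotient by the radical. By homogeneity the action is nilpotent if the constant
term is zero.

\subsection{$q$-characters of simple modules}
The next statement is a local form of results of Negu\c{t} \cite{Ne1, Ne3}. We
include the proof because it is used again in section \ref{counter}.

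\begin{prop}\label{local}
For $m$ dominant, $\chi_q(L(m))=m\sum_vd_{a(m)}(v)A^{-v}$, where $d$ is computed for
the quiver $\Gamma$.
\end{prop}

\demo For a word $\mathbf i=(i_1,\dots,i_n)$ and
$G=\zeta_1^{s_1}\cdots\zeta_n^{s_n}$ put
$$x^+_{\mathbf i}(G)=x^+_{i_1,s_1}\cdots x^+_{i_n,s_n},\qquad
x^-_{\mathbf i}(G)=x^-_{i_n,s_n}\cdots x^-_{i_1,s_1},$$
and extend linearly to Laurent polynomials $G$. For words $\mathbf i,\mathbf i'$ of
the same weight, $x^+_{\mathbf i}(G)x^-_{\mathbf i'}(G')$ acts by a scalar on the
highest weight vector. This is the Shapovalov form, and the weight spaces of $L(m)$
are the quotients by its radical. Move the $x^+$ to the right with (\ref{relef}) and
(\ref{relphi}). Up to a non-zero constant depending only on the weight, the scalar is
\begin{equation}\label{shap}
\sum_\pi\int G(\zeta)\,G'(\zeta_{\pi^{-1}(1)},\dots,\zeta_{\pi^{-1}(n)})
\prod_s\psi^m_{i_s}(\zeta_s)\prod_{\substack{s<u\\ \pi(s)<\pi(u)}}
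g_{i_u,i_s}(\zeta_u,\zeta_s)\prod_s\frac{d\zeta_s}{\zeta_s}.
\end{equation}
Here $\pi$ runs over the permutations with $i'_{\pi(s)}=i_s$, and $\zeta_s$ runs over
the boundary of the annulus $R_s^{-1}\leq|\zeta_s|\leq R_s$, with
$1\ll R_1\ll\cdots\ll R_n$.

Integrating $\zeta_1$ first, then $\zeta_2$, and so on, we get a finite sum of
iterated residues at points of $(\CC^*)^n$. Together with $\mathbf i$, such a point
is a sequence of vertices of $\Gamma$. Let $v$ count the occurrences of each vertex.
Only finite jets of $G$ and $G'$ at these points matter, and they can be prescribed
independently. So the form is an orthogonal sum of blocks indexed by $v$. Let $L_v$
be the corresponding summand of $L(m)$. By (\ref{relphi}) it has the generalized
$l$-weight $mA^{-v}$.

It remains to compute $\dim L_v$. Near a vertex $(i,\xi)$ use the coordinate
$\zeta=\xi e^y$. Then $\psi_i^m$ is $y^{-a(m)_y}$ times a unit. For variables $y,y'$
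of colors $i,j$ put $\eta(y,y')=q^{-B_{i,j}}\zeta-\zeta'$. This is $y'-y$ times a
unit if there is an arc from $y$ to $y'$, and it is a unit otherwise. We have
$g_{j,i}(\zeta',\zeta)=-\eta(y',y)/\eta(y,y')$.

In the block $v$, the term of (\ref{shap}) indexed by $\pi$ involves the order $w$ of
the variables in $G$ and the order $\pi w'$ of the variables in $G'$, where now
$\pi\in\Sym$. Its product of factors $g$ equals
$$\pm\,\sgn(\pi)\ \frac{\prod_{y<_{\pi w'}y'}\eta(y',y)}{\prod_{y<_wy'}\eta(y,y')},$$
where $\pm$ is the product of a sign depending on $w$ and a sign depending on $w'$.
The numerator is the image under $\pi$ of $\Pi_{w'}$ times a unit. The denominator is
$\Pi/\Pi_w$ times a unit. Absorbing signs and units in $G$ and $G'$, we obtain the
form of definition \ref{defd}.\qed

\medskip

The \emph{profile} of a monomial is the function on vertices whose value at
$(i,\xi q_i)$ is the exponent of $Y_{i,\xi}$. If a profile $M$ is non-negative on a
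column, its \emph{level strings} in this column are the connected components of the
sets $\{M\geq n\}$, $n\geq1$, counted with multiplicity.

\begin{lem}\label{sltwo}
Let $a=a(m)$ with $m$ dominant, let $d_a(v)\neq0$, and let $c$ be a column. There is
$v'$ with $0\leq v'\leq v$, equal to $v$ outside $c$, such that:

(1) the profile of $mA^{-v'}$ is non-negative on $c$;

(2) $d_a(v'+\sigma_1+\dots+\sigma_s)\neq0$ for every subfamily
$\sigma_1,\dots,\sigma_s$ of its level strings in $c$.
\end{lem}

\demo Let $i$ be the color of $c$. By (\ref{shap}), symmetric Laurent polynomials in
the variables of a color $j\neq i$ act on $L(m)$, and they commute with
$\hat{\mathcal U}_i$. So the sum of the $L_{v''}$, over the $v''$ equal to $v$ in all
colors other than $i$, is a $\hat{\mathcal U}_i$-module. It is finite dimensional,
and its $l$-weights determine $v''$. Take a composition factor in which $v$ occurs.
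By \cite{CP} it is the tensor product of the Kirillov-Reshetikhin modules attached to
the level strings of its highest monomial. The lowest monomial of the factor attached
to $\sigma$ is the highest one times $A^{-\sigma}$. Let $v'$ be the highest
$l$-weight on $c$, and $v$ elsewhere.\qed

\subsection{The mutation formula}
Consider a finite quiver without loops, a vector $a$ and a vertex $k$. Let $b'$ be the
Fomin-Zelevinsky mutation of $b$ at $k$, and put
$$a'_k=-a_k,\qquad a'_p=a_p+[a_k]_+[b_{k,p}]_+-[-a_k]_+[b_{p,k}]_+\quad(p\neq k).$$
We write $d'$ for the ranks attached to $b'$, and $\mathbf e_p$ for the standard basis
vectors.

\begin{thm}\label{mutation}
Let $v$ satisfy $v_k=0$, and put
$$N_+=[a_k]_++\sum_p[b_{p,k}]_+v_p,\qquad N_-=[-a_k]_++\sum_p[b_{k,p}]_+v_p.$$
Then the two sums below are finite, and
$$\sum_{n\geq0}d_a(v+n\mathbf e_k)\,t^n
=(1+t)^{N_+-N_-}\sum_{n\geq0}d'_{a'}(v+n\mathbf e_k)\,t^{N_--n}.$$
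\end{thm}

The proof occupies the rest of this section. We integrate out the variables of type
$k$, which produces exterior powers, and then we apply a Hodge star.

\subsubsection{Preliminary results}
By (F1) we may suppose that the quiver has no $2$-cycles. We may also realize $b'$ by
reversing the arrows at $k$ and adding an arrow $p\to p'$ for each path
$p\to k\to p'$, without any cancellation. From now on $\mathcal Y,\Sym,\Pi_w,\mu$
refer to $v$, so they involve no variable of type $k$. The objects $\Pi'_w,\mu'$ are
their analogs for $(b',a')$. Let $R=\CC[\mathcal Y]$, with fraction field $K$.

The polynomials
$$Q_+=x^{[a_k]_+}\prod_y(x-y)^{[b_{y,k}]_+},\qquad
Q_-=x^{[-a_k]_+}\prod_y(x-y)^{[b_{k,y}]_+}$$
are $\Sym$-invariant, coprime in $K[x]$, and of degrees $N_\pm$. On
$H_\pm=K[x]/(Q_\pm)$ we have the non-degenerate symmetric form
$$\beta_\pm(f,f')=\sum_{Q_\pm(\ell)=0}\Res_{x=\ell}\frac{ff'}{Q_+Q_-}\,dx.$$
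We extend it to exterior powers by determinants.

Given $w$, list the roots $\ell_1,\dots,\ell_N$ of $Q_+Q_-$ with multiplicity: first
the zeros, then the variables in the order $w$. Put $\epsilon_s=\pm$ if $\ell_s$ is a
root of $Q_\pm$. For $0\leq s\leq N$ define
$$Q_s=\prod_{u\leq s,\ \epsilon_u=-}(x-\ell_u)\prod_{u>s,\ \epsilon_u=+}(x-\ell_u),
\qquad Q'_s=\frac{Q_+Q_-}{Q_s}.$$
Let $M_w$ and $M'_w$ be the ideals of $R[x]$ generated by the $Q_s$ and by the $Q'_s$
respectively. Both contain $Q_+$ and $Q_-$. We write $M_w/Q_\pm$ and $M'_w/Q_\pm$ for
their images in $H_\pm$.

Suppose that $H$ is a $K$-vector space with a semilinear action of $\Sym$ and an
equivariant bilinear form $\beta$, and that $E_w\subset H$ are $R$-submodules. We
write $\rk(E_w;\beta)$ for the rank over $\CC$ of the form on $\bigoplus_wE_w$ given
by $\sum_\pi\sgn(\pi)\Res_w\beta(f,\pi f')$ for $f\in E_w$.

\begin{lem}\label{integrate}
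With exterior powers taken over $R$, we have
\begin{align*}
d_a(v+n\mathbf e_k)&=\rk\big(\Pi_w\textstyle\bigwedge^n(M_w/Q_+);\ \mu\beta_+\big),\\
d'_{a'}(v+n\mathbf e_k)&=\rk\big(\Pi'_w\textstyle\bigwedge^n(M'_w/Q_-);\ \mu'\beta_-\big).
\end{align*}
\end{lem}

\demo Let $x_1,\dots,x_n$ be the variables of type $k$. The factor $\mu$ for
$v+n\mathbf e_k$ is $\pm\mu\prod_ux_u^{2[-a_k]_+}/(Q_+Q_-)(x_u)$. We move one factor
$x_u^{[-a_k]_+}$ into each of the two arguments of the form.

An order on all the variables consists of an order $w$ on $\mathcal Y$ and a place for
each $x_u$. The backward arcs at $x_u$, together with $x_u^{[-a_k]_+}$, contribute
$\pm Q_s(x_u)$. Here $s$ is the number of roots placed before $x_u$, the zeros being
always counted. So the arguments are spanned by the elements
$\Pi_wh\prod_uf_u(x_u)$, with $h\in R$ and $f_u\in Q_{s_u}R[x]$. Each $Q_s$ which does
not arise in this way is a multiple of one which does, or of $Q_+$.

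For $f\in Q_sR[x]$ and $f'\in R[x]$, the poles of $ff'/(Q_+Q_-)$ are among the
$\ell_u$ with $u\leq s$, $\epsilon_u=+$, and the $\ell_u$ with $u>s$, $\epsilon_u=-$.
The former lie inside the circle of integration of $x$ and the latter outside. So the
integral in $x$ is $\beta_+(f,f')$. The alternating sum over the permutations of the
$x_u$ then gives a determinant, which proves the first formula. Mutation exchanges
$Q_+$ with $Q_-$ and $Q_s$ with $Q'_s$, whence the second one.\qed

\begin{lem}\label{dual}
The $R$-modules $M_w/Q_-$ and $M'_w/Q_-$ are free lattices in $H_-$, dual to each
other for $\beta_-$. With respect to the basis $1,x,\dots,x^{N_--1}$, the first one has
determinant
$$\delta_w=\prod_{s<u,\ \epsilon_s=-,\ \epsilon_u=+}(\ell_s-\ell_u).$$
\end{lem}

\demo If $\epsilon_s=+$, then $Q_{s-1}$ is a multiple of $Q_s$. If $\epsilon_s=-$,
then $Q_s=(x-\ell_s)Q_{s-1}$, so $Q_{s-1}R[x]=RQ_{s-1}+Q_sR[x]$. As $Q_N=Q_-$, a
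descending induction shows that $M_w/Q_-$ is spanned over $R$ by the $Q_{s-1}$ with
$\epsilon_s=-$. As $Q'_0=Q_-$, an ascending induction shows in the same way that
$M'_w/Q_-$ is spanned by the $Q'_u$ with $\epsilon_u=-$.

Now $\beta_-(Q_{s-1},Q'_u)$ is the sum of the residues of $Q_{s-1}/Q_u$ at the roots
of $Q_-$. For $u<s$ there is no pole at these roots. For $u\geq s$ all the poles are
such roots, so the sum can be read at infinity and lies in $R$. For $u=s$ the function
is $1/(x-\ell_s)$ and the sum is $1$. The matrix of the pairing is thus unitriangular
over $R$, which proves the first assertion.

Finally, the $Q_{s-1}$ with $\epsilon_s=-$ are triangular with respect to the basis of
$H_-$ formed by the monic polynomials $\prod_{u<s,\,\epsilon_u=-}(x-\ell_u)$. The
diagonal entries are $\prod_{u>s,\,\epsilon_u=+}(\ell_s-\ell_u)$.\qed

\subsubsection{End of the proof of theorem \ref{mutation}}
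The sums are finite by lemma \ref{integrate}. Mutation is an involution on pairs
$(b,a)$ and exchanges $N_+$ with $N_-$, and the formula is invariant under this
exchange. So we may suppose that $e=N_+-N_-\geq0$.

Represent $H_+$ by the polynomials of degree $<N_+$. Since $Q_\pm\in M_w$ are monic,
Euclidean division gives
$$M_w/Q_+=U\oplus M_w^0,\qquad U=\bigoplus_{0\leq s<e}R\,x^sQ_-,\qquad
M_w^0=\{f\in M_w\mid\deg f<N_-\}.$$
The residues of a rational function of degree at most $-2$ add up to zero. Hence
$U$ is orthogonal to $M_w^0$, and $\beta_+=-\beta_-$ on polynomials of degree $<N_-$.

Moreover $\beta_+(x^sQ_-,x^uQ_-)$ lies in $R^{\Sym}$. It vanishes for $s+u<e-1$ and
equals $1$ for $s+u=e-1$. So $U$ has two mutually dual bases consisting of
$\Sym$-fixed vectors. Use one of them in the first argument and the other in the
second. The form of lemma \ref{integrate} then splits into blocks indexed by the
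subsets of a basis of $U$. As $M_w^0\simeq M_w/Q_-$, we get
\begin{equation}\label{split}
\sum_nd_a(v+n\mathbf e_k)t^n=(1+t)^e\sum_n
\rk\big(\Pi_w\textstyle\bigwedge^n(M_w/Q_-);\ \mu\beta_-\big)\,t^n.
\end{equation}

Let $\omega=1\wedge x\wedge\dots\wedge x^{N_--1}$. Define the $\Sym$-equivariant
isomorphism $\star:\bigwedge^nH_-\to\bigwedge^{N_--n}H_-$ by
$f\wedge f'=\beta_-(\star f,f')\,\omega$. By lemma \ref{dual}, it maps
$\bigwedge^n(M_w/Q_-)$ onto $\delta_w\bigwedge^{N_--n}(M'_w/Q_-)$. A computation in an
orthogonal basis gives
$$\beta_-(f,f')=\beta_-(\omega,\omega)\,\beta_-(\star f,\star f').$$
The form given by the residues of $ff'/Q_-$ has determinant $\pm1$, and $\beta_-$ is
obtained from it by multiplication by $Q_+^{-1}$. Hence
$\beta_-(\omega,\omega)=\pm\rho^{-1}$, where $\rho$ is the resultant
$\prod_{\epsilon_s=-,\,\epsilon_u=+}(\ell_s-\ell_u)$.

The pairs of non-zero roots in $\rho$ are exactly the arcs added by the mutation, and
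those which occur in $\delta_w$ are the backward ones. Let
$D=\prod_y y^{[-a_k]_+[b_{y,k}]_+}$. Taking the zero roots into account, we find
$$\Pi_w\delta_w=\pm D\,\Pi'_w,\qquad \mu D^2\rho^{-1}=\pm\mu'.$$
Since $D$ is $\Sym$-invariant, the $n$-th rank in (\ref{split}) is therefore
$\rk\big(\Pi'_w\bigwedge^{N_--n}(M'_w/Q_-);\mu'\beta_-\big)$. By lemma
\ref{integrate} this is $d'_{a'}(v+(N_--n)\mathbf e_k)$.\qed

\section{Kirillov-Reshetikhin modules and $T$-systems}\label{tsection}

In this section we suppose that $C$ satisfies (\ref{div}). We obtain a product formula
for a family of $q$-characters (proposition \ref{walls}) and deduce the $T$-system
from it.

\subsection{Statement of the main result}
A \emph{time} is an element $\theta\in\ZZ+\frac12$. A Kirillov-Reshetikhin module of
color $i$ and center $z$ is \emph{alive} at time $\theta$ if $|\theta-z|<r_i$.

Fix $i\in I$, $k\geq1$ and $\xi\in\CC^*$. For a neighbor $j$ of $i$ put $r=r_{i,j}$,
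$\gamma=\gamma_{i,j}$, $e=r/r_i$. For $0\leq l<\min(e,k)$ put
$$k_l=\lceil (k-l)/e\rceil,\qquad z_l=r_i(2l+1-k)+r(k_l-1).$$
Consider the modules
\begin{equation}\label{factors}
W^{(j)}_{(r/r_j)(k_l+\gamma-1-2s)}(\xi q^{z_l}),\qquad
C_{i,j}<0,\quad 0\leq l<\min(e,k),\quad 0\leq s<\min(k_l,\gamma).
\end{equation}
Let $\nu$ be $2k\Lambda_i-k\alpha_i$ minus the sum of their highest weights. Let
$S_k^{(i)}(\xi)$ be the fusion of the one-dimensional module $L([\nu])$ and of all the
modules (\ref{factors}).

\begin{thm}\label{tsys}
(1) A fusion of Kirillov-Reshetikhin modules which are alive at a common time, and of
one-dimensional modules, is simple. This applies to $S_k^{(i)}(\xi)$ and to
$W^{(i)}_{k+1}(\xi)*_fW^{(i)}_{k-1}(\xi)$.

(2) There is an exact sequence
$$0\to S_k^{(i)}(\xi)\to W_k^{(i)}(\xi q_i^{-1})*_fW_k^{(i)}(\xi q_i)\to
W^{(i)}_{k+1}(\xi)*_fW^{(i)}_{k-1}(\xi)\to0.$$
\end{thm}

\subsection{Preliminary results}
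We say that $a$ is \emph{adapted} to a time $\theta$ if $a\cdot\sigma\geq0$ for all
strings with $z(\sigma)>\theta$, and $a\cdot\sigma\leq0$ for all strings with
$z(\sigma)<\theta$. This property is stable under sums.

\begin{lem}\label{adapted}
Let $a=a(m_k^{(i)}(\xi))$ with $k\geq 1$, and let $z$ be the position of $\xi$. If
$a\cdot\sigma<0$, then $z(\sigma)\leq z-r_i$. If $a\cdot\sigma>0$, then
$z(\sigma)\geq z+r_i$, with equality only for the string of length $k$ whose top is
the pole. So $a$ is adapted to every time at which $W_k^{(i)}(\xi)$ is alive.
\end{lem}

\demo If $a\cdot\sigma>0$, the string contains the pole, of position $z+kr_i$, but not
the zero, of position $z-kr_i$. So its top has position at least $z+kr_i$ and its
bottom at least $z-kr_i+2r_i$. The other case is symmetric.\qed

\medskip

Condition (\ref{div}) enters only through the following lemma.

\begin{lem}\label{slope}
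Let $\sigma=\{(i,\xi q_i^{1-k}),\dots,(i,\xi q_i^{k-1})\}$ and $z=z(\sigma)$.

(1) The modules (\ref{factors}) are alive at the times $z\pm\frac12$. The product of
$[\nu]$ and of their highest monomials is
$m_k^{(i)}(\xi q_i^{-1})m_k^{(i)}(\xi q_i)A^{-\sigma}$.

(2) Let $\tau$ be a string in another column. Then $\langle\sigma,\tau\rangle\geq0$ if
$z(\tau)\geq z$, and $\langle\sigma,\tau\rangle\leq0$ if $z(\tau)\leq z$.

(3) For every string $\tau$ with center $z$ we have $\langle\sigma,\tau\rangle=0$.
\end{lem}

\demo (1) In color $i$, the poles and zeros of $A^{-\sigma}$ cancel those of the two
other factors. Let $j$ be a neighbor of $i$. Number the vertices of $\sigma$ from $0$
to $k-1$, starting at the bottom, and group them by their class $l$ modulo $e$. The
class $l$ is a progression of $k_l$ positions, with step $2r$ and center $z+z_l$.

A vertex of position $n$ creates in color $j$ a pole at $n+\gamma r$ and a zero at
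$n-\gamma r$. We have the identity
$$\frac{X^{k_l}-X^{-k_l}}{X-X^{-1}}\,(X^\gamma-X^{-\gamma})
=\sum_{0\leq s<\min(k_l,\gamma)}\big(X^{k_l+\gamma-1-2s}-X^{-(k_l+\gamma-1-2s)}\big).$$
So after cancellation the class $l$ creates poles at $z+z_l+r(k_l+\gamma-1-2s)$ and
zeros at $z+z_l-r(k_l+\gamma-1-2s)$. These are the poles and zeros of the modules
(\ref{factors}). The weights agree by the choice of $\nu$.

The class $l$ begins among the first $e$ vertices of $\sigma$ and ends among the last
$e$. Hence $|z_l|\leq(e-1)r_i=r-r_i$. By (\ref{div}), $r$ equals $r_i$ or $r_j$. In
both cases $|z_l|\leq r_j-1$, so the modules are alive at $z\pm\frac12$.

(2) If $\tau$ has color $i$, then $\langle\sigma,\tau\rangle=0$. Otherwise, by
(\ref{order}) and (1), $\langle\sigma,\tau\rangle$ is the value at $\tau$ of a vector
which is adapted to both times $z\pm\frac12$ (lemma \ref{adapted}).

(3) The reflection of positions about $z$ preserves both strings and reverses all
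arrows.\qed

\medskip

A \emph{window} is a finite set $P$ of vertices of $\Gamma$ which meets each column in
an interval. Every finite set is contained in a window. By (F1), restricting $F_a$ to
$P$ amounts to setting $t_p=0$ for $p\notin P$. Fix a window, restrict all data to it,
and introduce further variables $X_p$, $p\in P$. For $\sigma\in\ZZ^P-\{0\}$ define an
automorphism of the field $\QQ(X_p,t_p)_{p\in P}$ by
$$\Phi_\sigma(X^at^v)=X^at^v(1+t^\sigma)^{a\cdot\sigma+\langle v,\sigma\rangle}.$$

\begin{prop}\label{walls}
There are distinct strings $\sigma_1,\sigma_2,\dots$ in $P$, with non-increasing
centers, with the following property. Let $\theta$ be a time, let
$\sigma_1,\dots,\sigma_s$ be those with center $>\theta$, and put
$\Phi_{>\theta}=\Phi_{\sigma_1}\circ\dots\circ\Phi_{\sigma_s}$. Then for every $a$
adapted to $\theta$, the series $F_a$ is a polynomial and
$$X^aF_a=\Phi_{>\theta}(X^a).$$
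\end{prop}

\demo The mutation at $k$ of a basis $c=(c_p)_{p\in P}$ of $\ZZ^P$ is the basis
\begin{equation}\label{cvec}
c'_k=-c_k,\qquad c'_p=c_p+[\langle c_k,c_p\rangle]_+c_k\quad(p\neq k).
\end{equation}
The matrix $(\langle c'_p,c'_{p'}\rangle)$ is then the mutation of
$(\langle c_p,c_{p'}\rangle)$. Let $F_a^c$ be the series of definition \ref{defd} for
the matrix $(\langle c_p,c_{p'}\rangle)$ and the vector $(a\cdot c_p)$, with $t_p$
replaced by $t^{c_p}$. If $a\cdot c_k\geq0$, the mutation of $(a\cdot c_p)$ is
$(a\cdot c'_p)$. If moreover $F_a^{c'}$ is a finite sum, theorem \ref{mutation} says
that $F_a^c$ is a finite sum and that
\begin{equation}\label{onestep}X^aF_a^c=\Phi_{c_k}(X^aF_a^{c'}).\end{equation}

When $c_k$ is a positive vector, (\ref{cvec}) is the mutation rule for $c$-vectors. We
use the fact that the $c$-vectors of an acyclic quiver are roots
\cite[Theorem 1.4]{ST}. For a linear quiver they are therefore of the form $\pm\tau$,
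with $\tau$ an interval.

By descending induction on $\theta$ we construct a basis such that:

(a) the vectors indexed by a column are obtained from the standard basis of this
column by mutations at positive vectors inside this column;

(b) each vector is either a string with center $<\theta$, or the opposite of a string
with center $>\theta$.

For large $\theta$ we take the standard basis. To pass from $\theta$ to $\theta-1$,
let $z=\theta-\frac12$. Let $\lambda$ be the linear form whose value at $\mathbf e_p$
is the position of $p$ minus $z$. By (b), $\lambda\leq0$ on the basis, with equality
exactly at the strings with center $z$. We mutate once at each of these strings.

Such a mutation, at $\sigma$, does not change the values of $\lambda$, because
$\lambda(\sigma)=0$. A basis vector $\pm\tau$ in another column satisfies
$\lambda(\pm\tau)\leq0$. Lemma \ref{slope} (2) then gives
$\langle\sigma,\pm\tau\rangle\leq0$, so this vector is unchanged. Thus (a) is
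preserved, and all the vectors remain strings up to sign. By lemma \ref{slope} (3),
the other vectors with $\lambda=0$ are unchanged too. At the end $\lambda$ is negative
on all the positive vectors and non-positive on the others. This is (b) for
$\theta-1$.

Let $\sigma_1,\sigma_2,\dots$ be the strings at which we mutate. Let $a$ be adapted to
$\theta$, and let $c$ be the basis at time $\theta$. By (b) we have $a\cdot c_p\leq0$
for all $p$, so $F_a^c=1$ by (F2). As $a\cdot\sigma_u\geq0$ for $u\leq s$, we can apply
(\ref{onestep}) $s$ times to return to the standard basis.\qed

\subsection{End of the proof of theorem \ref{tsys}}
(1) Suppose that $a$ and $a'$ are adapted to the same time. Since $\Phi_{>\theta}$ is
multiplicative, $F_{a+a'}=F_aF_{a'}$ in every window, hence on $\Gamma$. By lemma
\ref{adapted}, proposition \ref{local} and theorem \ref{known}, the fusion module has
the $q$-character of its simple quotient. So it is simple. This applies to
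$S_k^{(i)}(\xi)$ by lemma \ref{slope} (1).

(2) Let $\sigma$ and $z$ be as in lemma \ref{slope}, and work in a window containing
$\sigma$. Put $m_\pm=m_k^{(i)}(\xi q_i^{\pm1})$, $a_\pm=a(m_\pm)$ and
$\Phi=\Phi_{>z+1/2}$. Then $a_\pm$ is adapted to $z\pm\frac12$.

By lemma \ref{adapted}, $a_-$ vanishes on all strings with center $z$ except $\sigma$,
where its value is $1$. With lemma \ref{slope} (3) and proposition \ref{walls} we get
$$X^{a_+}F_{a_+}=\Phi(X^{a_+}),\qquad
X^{a_-}F_{a_-}=\Phi\big(X^{a_-}(1+t^\sigma)^n\big),$$
where $n\in\{0,1\}$ is the number of times $\sigma$ occurs in the sequence. The map
$\Phi$ only multiplies by series in the $t^\tau$ with $z(\tau)>z$. So $n$ is the
coefficient of $t^\sigma$ in $F_{a_-}$. This is non-zero by lemma \ref{sltwo} applied
to $v=0$, and so $n=1$.

Put $a=a_-+a_+$ and $a'=a+\langle\sigma,\cdot\,\rangle$. We have
$m_-m_+=m_{k+1}^{(i)}(\xi)m_{k-1}^{(i)}(\xi)$, so $a$ is adapted to $z+\frac12$. So is
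$a'$, by lemma \ref{slope} (1). Finally $X^{a-a'}t^\sigma$ is fixed by every
$\Phi_\tau$. Hence
$$X^aF_{a_-}F_{a_+}=\Phi(X^a)+X^{a-a'}t^\sigma\Phi(X^{a'})=X^a(F_a+t^\sigma F_{a'}).$$
This holds in all large windows, hence on $\Gamma$. Proposition \ref{local} turns it
into the $T$-system
\begin{equation}\label{teq}
\chi_q(W_k^{(i)}(\xi q_i^{-1}))\chi_q(W_k^{(i)}(\xi q_i))
=\chi_q(W_{k+1}^{(i)}(\xi))\chi_q(W_{k-1}^{(i)}(\xi))+\chi_q(S_k^{(i)}(\xi)).
\end{equation}
So the middle term of the sequence has exactly two composition factors. It is an
$l$-highest weight module with simple quotient $L(m_-m_+)$, and the result
follows.\qed

\subsection{Examples}\label{examples}
If $\gamma_{i,j}=1$ on all edges, only $s=0$ occurs in (\ref{factors}). This case
contains the tamely laced matrices, for which we recover \cite[Section 6.2]{H07}, and
all the types $A_{2l}^{(2)}$.

If $C$ is symmetric, then $e=1$ and $z_0=0$, and we obtain (\ref{symm}). For instance,
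in type $A_1^{(1)}$ and up to one-dimensional factors,
$$S_1^{(0)}(\xi)=W_2^{(1)}(\xi),\qquad
S_k^{(0)}(\xi)=W_{k+1}^{(1)}(\xi)*_fW_{k-1}^{(1)}(\xi)\quad(k\geq2).$$

Now let $I=\{1,2\}$, $C_{1,2}=C_{2,1}=-3$ and $r_1=r_2=1$. By the representation theory
of $\mathcal U_q(\hat{sl}_2)$, the $q$-character of $L(Y_{1,1})$ contains
$$Y_{1,1}A_{1,q}^{-1}A_{2,q^4}^{-1}A_{2,q^2}^{-1}A_{1,q^5}^{-1}
=Y_{1,1}Y_{1,q^2}Y_{1,q^4}Y_{2,q^{-1}}Y_{2,q^7}.$$
This is a second dominant monomial. Under (\ref{tame}) a Kirillov-Reshetikhin module
has only one \cite{H07}.

\section{The finite length property}\label{flsection}

In this section we still suppose (\ref{div}). We derive the finite length property
from the $T$-system, first for $*_f$ and then for the tensor category $\Mod$.

\begin{thm}\label{finite}
Let $V_1,V_2\in\Mod(\Uq)$ have finite length. Then $\chi_q(V_1)\chi_q(V_2)$ is a
finite sum of $q$-characters of simple modules. In particular, a fusion of finitely
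many simple modules has finite length.
\end{thm}

\demo Let $\mathcal P$ be the set of non-empty finite sums of $q$-characters of fusions
of one-dimensional modules and of Kirillov-Reshetikhin modules alive at time
$\frac12$. It is stable under sums and products. By theorem \ref{tsys} (1), $\len$ is
finite on $\mathcal P$.

Let $\mathcal R$ be the set of $q$-characters $\chi$ such that $\chi f\in\mathcal P$
for some $f\in\mathcal P$. It is stable under sums and products. Moreover, if $\chi'$
and $\chi\chi'$ lie in $\mathcal R$, then so does $\chi$. By theorem \ref{known}, each
simple term of $\chi$ contributes at least one simple term to $\chi f$. So
$\len(\chi)\leq\len(\chi f)$, and $\len$ is finite on $\mathcal R$.

We claim that $\mathcal R$ contains the $q$-characters of all Kirillov-Reshetikhin
modules. This is clear for those alive at $\frac12$. Let $z\in\ZZ$. A module which is
alive at exactly one of the times $z\pm\frac12$ is one of the two modules on the left
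of (\ref{teq}), for some $\xi$ of position $z$. The other module on the left is alive
at the other time, and all the modules on the right are alive at both times. So the
claim for one of the times $z\pm\frac12$ implies it for the other, and it follows by
induction.

Hence every product of $q$-characters of fundamental representations and of
one-dimensional modules has finite length. By theorem \ref{known}, each
$\chi_q(L(m))$ is a term of such a product. So the terms of
$\chi_q(L(m))\chi_q(L(m'))$ are among those of such a product, and they are finite in
number.\qed

\medskip

The objects of the category $\Mod$ of \cite[Section 3]{H07} are integrable modules over
$\Uq\otimes\CC(u)$, and the tensor product is denoted by $\otimes_f$.

\begin{cor}\label{cormod}
The modules of finite length in $\Mod$ are stable under $\otimes_f$.
\end{cor}

\demo An algebraic closure $\mathbb K$ of $\CC(u)$ is isomorphic to $\CC$ as a field.
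So theorem \ref{finite} holds over $\mathbb K$. Let $V_1,V_2\in\Mod$ have finite
length. By definition of $\Mod$, their $l$-weights are defined over $\CC(u)$. Their
simple subquotients are therefore $l$-highest weight modules, and remain simple over
$\mathbb K$.

The coproduct defining $V_1\otimes_fV_2$ sends $\phi_i^\pm(z)$ to
$\phi_i^\pm(z)\otimes\phi_i^\pm(u^rz)$ for some $r$. So, over $\mathbb K$, the
$q$-character of $V_1\otimes_fV_2$ is the product of that of $V_1$ and of a spectral
shift of that of $V_2$. Thus $V_1\otimes_fV_2$ has finite length over $\mathbb K$, and
a fortiori over $\CC(u)$.\qed

\section{Fusion modules of infinite length}\label{counter}

In this section we show that (\ref{div}) cannot be removed from theorem \ref{finite}.
We first give a criterion for infinite length, and then check it by a growth argument
in the spirit of Golod-Shafarevich.

\subsection{Statement of the main result}

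\begin{thm}\label{infinite}
Suppose that there is an edge $\{i,j\}$ such that neither of $C_{i,j}$, $C_{j,i}$
divides the other, and $\max(|C_{i,j}|,|C_{j,i}|)\geq300$. Then there are a simple
module $L(m)\in\Mod(\Uq)$ and a Kirillov-Reshetikhin module $W$ such that $L(m)*_fW$
has infinite length.
\end{thm}

\subsection{A criterion}
We use a Jantzen filtration. Such filtrations are considered for standard modules in
finite type in \cite{Ne3}.

\begin{lem}\label{jantzen}
Let $m$ be dominant and $a=a(m)$. Let $W$ be a Kirillov-Reshetikhin module with pole
$p$ and zero $p'$. Suppose that $v_{p'}$ is unbounded on the set of $v$ such that
$d_a(v)\neq0$ and $v_p=0$. Then $L(m)*_fW$ has infinite length.
\end{lem}

\demo Let $\mathcal A$ be the local ring of $\CC[u]$ at $u=1$. By definition
\cite[Section 4]{H07}, $L(m)*_fW=\mathcal M/(u-1)\mathcal M$, where $\mathcal M$ is an
$l$-highest weight module over $\Uq\otimes\mathcal A$ whose weight spaces are free of
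finite rank. Its $l$-highest weight is $\psi^m(\zeta)\psi^W(\zeta/u)$, where $\psi^W$
is that of $W$.

Let $\mathcal M^n$ be the submodule of vectors whose Shapovalov pairings are all
divisible by $(u-1)^n$. The images of the $\mathcal M^n$ form a decreasing chain of
submodules of $L(m)*_fW$. The $n$-th step is strict if $(u-1)^n$ is an elementary
divisor of the form on some weight space. So it suffices to find non-zero elementary
divisors of arbitrarily large order.

Put $u=e^\varepsilon$ and compute modulo a large power of $\varepsilon$. The
$l$-highest weight is then a family of rational functions, with poles only at those of
$m$ and at $p$. So (\ref{shap}) and the decomposition into blocks in the proof of
proposition \ref{local} remain valid.

Consider a block $v$ with $v_p=0$ and $d=d_a(v)\neq0$. The factor $\psi^W(\zeta/u)$ is
a unit at each variable, except at the variables $y$ of type $p'$, where it is
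$y-\varepsilon$ times a unit. So the block is equivalent to the form $(Ef,f')$, where
$(\ ,\ )$ is the form of definition \ref{defd} for $a$, and
$E=\prod_{y\text{ of type }p'}(y-\varepsilon)$. By (F3), $E$ acts on the
$d$-dimensional quotient by the radical, with determinant
$\pm\varepsilon^{d\,v_{p'}}$. So one of the $d$ elementary divisors has order at least
$v_{p'}$.\qed

\subsection{Four layers of columns}
Put $r=r_{i,j}$, $\gamma=\gamma_{i,j}$, $e=r/r_i$ and $e'=r/r_j$. The integers $e,e'$
are coprime and at least $2$. We may suppose that $e>e'$, so that
$\gamma e=|C_{i,j}|\geq300$. With $\kappa=\lfloor e/2\rfloor\geq e/3$ we have
\begin{equation}\label{big}\kappa\gamma\geq100.\end{equation}

For $x,y\in\ZZ$, let $[x,y]_i=(i,q^{-2r_ix-2r_jy})$ and
$[x,y]_j=(j,q^{\gamma r-2r_ix-2r_jy})$. These vertices determine $(x,y)$ modulo
$(e,-e')$. The arrows between them, apart from $2$-cycles, are
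$$[x,y]_i\to[x+1,y]_i,\quad [x,y]_j\to[x,y+1]_j,\quad
[x,y]_i\to[x,y]_j\to[x-\gamma e,y]_i.$$
The columns of color $i$ are indexed by $y$ modulo $e'$, and those of color $j$ by $x$
modulo $e$. We define four \emph{layers} $\mathcal C_n$, $n\in\ZZ/4\ZZ$:
\begin{itemize}
\item $\mathcal C_0$ is the column $y\equiv0$, and $\mathcal C_2$ is the column
$y\equiv1$, of color $i$;
\item $\mathcal C_1$ consists of the columns $x\equiv0,\dots,\kappa-1$, and
$\mathcal C_3$ of the columns $x\equiv\kappa,\dots,2\kappa-1$, of color $j$.
\end{itemize}
The numbers $\kappa_n$ of columns in the layers satisfy $\kappa_n\kappa_{n+1}=\kappa$.

Define $h_1,h_2:\ZZ\to\ZZ$ as follows. For $0\leq x<e$, let $h_1(se+x)$ be $2s$ if
$x<\kappa$, and $2s+1$ otherwise. For $0\leq y<e'$, let $h_2(se'+y)$ be $2s$ if $y=0$,
and $2s+1$ otherwise. The \emph{height} of $[x,y]_i$ is $h_1(x)+h_2(y)$, and that of
$[x,y]_j$ is $h_1(x)+h_2(y)-\gamma$. It is well defined, and every arrow between
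different colors lowers it by $\gamma$.

The level sets of the height in a column are intervals, which we call \emph{cells}. A
vertex is \emph{attached} to another column if it has an arrow to it. By construction,
the cells of a column of $\mathcal C_n$ are alternately of two kinds. An
\emph{outgoing} cell contains exactly one vertex attached to each column of
$\mathcal C_{n+1}$, and none attached to $\mathcal C_{n-1}$. For an \emph{incoming}
cell the two layers are exchanged. The heights of the outgoing cells have the same
parity in all the columns of a layer, and they are even in $\mathcal C_0$.

The effect of multiplication by $A_p^{-1}$ on profiles is the following. In the column
of $p$, it subtracts $1$ at $p$ and at the vertex just above $p$. Suppose that $p$ has
height $h$ and is attached to a column $c$. Then it adds $1$ on the string of $c$ which
begins at the vertex of height $h-\gamma$ attached to the column of $p$, and stops just
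before the one of height $h+\gamma$. Each vertex of $c$ lies in exactly $\gamma$ of the
strings coming from a given neighboring column.

Let $J=\{\gamma,\gamma+1,\dots,3\gamma-1\}$. For $h\in\ZZ$ put
$$T(h)=\#\{\ell\in J\mid \ell\geq|h|,\ \ell\equiv h\bmod2\}\leq\gamma,\qquad
\hat T(h)=\sum_{s=0}^{\gamma-1}T(h-\gamma+1+2s).$$
The function $\hat T$ is even. For $h\geq0$ we have
$\hat T(h)-\hat T(h+2)=T(h-\gamma+1)-T(h+\gamma+1)\geq0$. For $h=\ell\in J$ this
difference counts the elements of $J$ among
$\ell-\gamma+1,\ell-\gamma+3,\dots,\ell+\gamma-1$. Hence
\begin{equation}\label{gap}
\hat T(\ell)-\hat T(\ell+2)\geq\gamma/2\qquad(\ell\in J).
\end{equation}
If $\ell\in J$ is the height of an outgoing cell of a given column, let $I_\ell$ be the
union of the cells of this column with heights in $[-\ell,\ell]$.

\subsection{End of the proof of theorem \ref{infinite}}
Let $m$ be the dominant monomial whose profile is the sum of the strings $I_\ell$ of
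$\mathcal C_0$, for $\ell\in J$ even. Put $a=a(m)$. Define $N_n=V_n=0$ for $n<0$, and
$$N_0=1,\qquad N_{n+1}=\lceil\kappa_n\gamma N_n/3\rceil,\qquad
V_n=\gamma N_n+V_{n-4}\qquad(n\geq0).$$
By (\ref{big}), $N_n\geq(\kappa\gamma^2/9)N_{n-2}\geq11N_{n-2}$. It follows by
induction that $V_n\leq\frac{11}{10}\gamma N_n$.

We construct vectors $v^n$, $n\geq0$, with $d_a(v^n)\neq0$. They are supported on the
cells of the four layers with heights in $[-3\gamma,3\gamma]$. The vector $v^n$ differs
from $v^{n-1}$ (with $v^{-1}=0$) only on $\mathcal C_n$, where it satisfies
\begin{equation}\label{state}
v^n\leq V_n,\qquad 0\leq v^n-N_nT(h)\leq V_{n-4}\ \text{ on the outgoing cell of height $h$}.
\end{equation}
For $v^0$ we take the profile of $m$, which is allowed by lemma \ref{sltwo}.

Suppose that $v^n$ is constructed. We modify it on the columns $c$ of
$\mathcal C_{n+1}$, one after the other. There are no arrows between these columns.
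Apply lemma \ref{sltwo} to $c$, and let $M$ be the profile of $mA^{-v'}$ on $c$. It is
the sum of four contributions.
\begin{itemize}
\item At a vertex $p$, each of the $\kappa_n$ columns of $\mathcal C_n$ contributes
$N_n\hat T(h)$ plus a number in $[0,\gamma V_{n-4}]$. Here $h$ is the height of the
cell of $p$ if this cell is outgoing, and the height of one of the two adjacent cells
otherwise.
\item Each of the $\kappa_n$ columns of $\mathcal C_{n+2}$ contributes a number in
$[0,\gamma V_{n-2}]$.
\item The values of $v'$ on $c$ contribute a number in $[-2V_{n-3},0]$.
\item The monomial $m$ contributes only if $4$ divides $n+1$, and then a number in
$[0,V_0]\subset[0,V_{n-3}]$.
\end{itemize}
So, apart from the main terms $N_n\hat T(h)$, the values of $M$ vary in an interval of
length
$$E=\kappa_n\gamma(V_{n-4}+V_{n-2})+3V_{n-3}.$$
We have $N_{n-4}\leq N_{n-2}/11$ and $\gamma N_{n-3}\leq3\kappa_nN_{n-2}/\kappa$. With
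(\ref{big}) this gives
$$E\leq\Big(\frac{12}{10}\gamma^2+\frac{10}{\kappa}\Big)\kappa_nN_{n-2}
\leq\frac{13}{10}\gamma^2\kappa_nN_{n-2}
\leq\frac{12}{\kappa\gamma}\,\kappa_n\gamma N_n\leq\frac{\kappa_n\gamma N_n}{6}.$$

Let $\ell\in J$ be the height of an outgoing cell of $c$. By (\ref{gap}), the minimum
of $M$ on $I_\ell$ exceeds its maximum on the two cells of heights $\pm(\ell+2)$ by at
least
$$\kappa_n\gamma N_n/2-E\geq\kappa_n\gamma N_n/3.$$
Each integer level in between gives a level string which contains $I_\ell$ and meets no
outgoing cell outside $I_\ell$. So there are at least $N_{n+1}$ such level strings. For
each $\ell$ we add exactly $N_{n+1}$ of them to $v'$. By lemma \ref{sltwo} the
multiplicity is still non-zero. Since $0\leq v'\leq V_{n-3}$ on $c$, the conditions
(\ref{state}) hold for $n+1$. This completes the construction.

The $v^n$ are supported in a fixed finite set, and they are unbounded. So $v^n_{p'}$ is
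unbounded for some vertex $p'$. Choose $p$ above this finite set, in the column of
$p'$, and apply lemma \ref{jantzen}.\qed

\section{Complements and open questions}\label{complements}

\subsection{The remaining Cartan integers}
Theorems \ref{finite} and \ref{infinite} decide the finite length property for $*_f$,
except when (\ref{div}) fails and all the offending edges have Cartan integers smaller
than $300$ in absolute value. We have not tried to optimize this bound. The argument
needs $\kappa\gamma$ to be large, and it says nothing about the smallest case
$(C_{i,j},C_{j,i})=(-2,-3)$. We do not know whether the property holds there.

\subsection{Arbitrary $l$-highest weight modules}
Under (\ref{tame}), every $l$-highest weight module in $\Mod(\Uq)$ has finite length
\cite[Section 5.3]{H07}. Under (\ref{div}), theorem \ref{finite} gives this for the
quotients of fusions of simple modules. We make no claim about the other ones, which
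may depend on the choice of relations of Serre type.

\end{document}
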